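\documentclass[a4paper,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{lemA}{Lemma A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Av}{\mathsf{A}}
\newcommand{\Gr}{\mathsf{G}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Imag}{Im}

\begin{document}

\title[Mordell Conjecture in Solvable Towers]{On the Mordell Conjecture for Solvable Towers of Function Fields}
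\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-isotrivial curve of genus at least two over the function field of a complex curve has only finitely many points in every unramified solvable extension, finite or infinite, and in every metabelian or nilpotent extension that is unramified outside a finite set.
\end{abstract}

\maketitle

\section{Introduction}

In \cite[Theorem~B]{DT}, Dolce and Tropeano extend the theorem of Manin and Grauert \cite{Man,Gra} to an infinite extension. They show that a non-isotrivial curve of genus at least two over a complex function field has finitely many points in the maximal \emph{abelian} extension unramified outside a finite set. They also construct such a curve with infinitely many points in a pro-$2$ extension unramified outside a finite set \cite[Corollary~6.6]{DT}. The problem of deciding which towers preserve diophantine finiteness goes back, for Mordell--Weil groups, to Mazur \cite{Maz} over number fields and to Silverman \cite{Sil} and Ellenberg \cite[Question~1]{Ell} over function fields. For curves of higher genus, the two results just quoted leave open the solvable towers, starting with the metabelian ones.

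Let $K$ be the function field of a smooth projective complex curve. We call a profinite group \emph{solvable} if its derived length is finite, and \emph{nilpotent} if its nilpotency class is finite. A curve over $K$ is \emph{isotrivial} if it comes from a curve over $\CC$ after a finite extension of $K$.

\begin{thm}\label{thm:intro}
Let $X$ be a non-isotrivial smooth projective geometrically connected curve of genus at least two over $K$. Let $L/K$ be a Galois extension that is unramified outside a finite set of places. Then $X(L)$ is finite in each of the following cases:
\begin{enumerate}
\item $\Gal(L/K)$ is solvable and the ramification indices of $L/K$ are finite;
\item $\Gal(L/K)$ is metabelian;
\item $\Gal(L/K)$ is nilpotent.
\end{enumerate}
\end{thm}

For example, let $K_0=K$ and let $K_{m+1}$ be the maximal unramified abelian extension of $K_m$. By (1), the set $X(K_m)$ is finite for every $m$. In (2) and (3) the ramification indices may be infinite. The example of Dolce and Tropeano shows that (3) fails for pronilpotent groups. For constant curves, (1) and (2) fail even if only non-constant points are counted (Remark~\ref{rem:constant}).

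The theorem that we prove in Section~\ref{sec:mordell} is stronger in two respects. It allows a metabelian extension to be placed on top of an extension as in (1). It also applies to all \emph{holomorphic} sections over the corresponding infinite covering of the base, whether or not they are algebraic. In the same section we pass to bases of any dimension over any algebraically closed field of characteristic zero.

We do not settle the case in which the derived length is at least three and the ramification indices are infinite, except under the hypothesis of Theorem~\ref{thm:main}. Moreover, our method gives no information on Mordell--Weil ranks. It is independent of \cite{DT}, where the abelian case is deduced from a rank bound obtained by reduction modulo $p$.

The proof runs as follows. To two distinct sections we attach a function $w\geq1$ on the covering, essentially $-\log$ of their hyperbolic distance in the fibres. Wherever $w$ is large, positivity of the relative canonical bundle makes it strictly superharmonic. Infinitely many sections would produce functions that are arbitrarily large at a base point. We show that this is impossible, by induction on the derived series of the deck group.

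Each step of the induction has to produce functions that are still large and are invariant under an abelian normal subgroup, usually of infinite rank. Invariance under finitely many elements is obtained by splitting random walk paths at their minimum with respect to an order on the subgroup. The remaining elements are then adjoined one at a time. When this process stops, it leaves a function on the previous level of the tower, to which the induction hypothesis applies.

Section~\ref{sec:super} introduces the functions in question. The two halves of the induction step occupy Sections~\ref{sec:finite} and~\ref{sec:infinite}. In Section~\ref{sec:sections} we construct $w$ from a pair of sections, and Section~\ref{sec:mordell} contains the main results. The appendix supplies a local estimate for the distance between two sections.

Normal families were used to prove the Mordell conjecture over bases of finite type by Imayoshi and Shiga \cite{IS}; see also \cite{McM}. The positivity that we need is due to Wolpert \cite{Wol86}. Splitting a path at its minimum is the classical device of Sparre Andersen and of Wiener--Hopf theory \cite[Chapter~XII]{Fel}. The passage from large balls to a half-space is borrowed from Boyle and Lind \cite{BL}. The growth process of Section~\ref{sec:infinite} is modelled on the propagation of bistable fronts \cite{AW} and on bootstrap percolation \cite{BPP}.

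\section{Supersolutions}\label{sec:super}

Let $U=\pi\backslash\HH$ be a smooth connected complex algebraic curve of negative Euler characteristic. Here $\HH$ is the hyperbolic plane of curvature $-1$ and $\pi$ is a torsion-free lattice. We write $d$ for the distance, $B(x,r)$ for closed discs, $dx$ for the area and $\Delta$ for the Laplacian, and we fix $o\in\HH$. The mean value of a function $f$ over $B(x,1)$ is denoted by $\Av f(x)$.

\begin{defn}
A \emph{core} is the complement $Y\subset\HH$ of a $\pi$-invariant family of open horoballs, one at each parabolic fixed point, which avoid $o$ and have mutual distances greater than $2$.
\end{defn}

Fix a core $Y$. It is connected and $\pi\backslash Y$ is compact. If $U$ is compact, then $Y=\HH$.

Consider the Markov chain on $\HH$ with transition operator $\Av$. It leaves every horoball almost surely. Indeed, in the upper half-plane $\log\Imag z$ performs a random walk with independent, identically distributed increments, whose mean is negative since $\Delta\log\Imag z=-1$. By recording only the visits to $Y$ we obtain a Markov chain on $Y$, which we call \emph{the walk}. Its transition density $r(x,y)$ is $\pi$-invariant, and reversing trajectories shows that $r(x,y)=r(y,x)$. A pair $(x,y)$ with $r(x,y)>0$ is a \emph{step}. For each step, either $d(x,y)\leq1$ or both points lie within distance $1$ of the same horoball.

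Choose a relatively compact Borel set $D\ni o$ with $Y=\bigsqcup_{\gamma\in\pi}\gamma D$. The finite symmetric set $\Sigma=\{s\in\pi: s\overline D\cap\overline D\neq\emptyset\}$ generates $\pi$. Word length and connectedness in $\pi$ refer to the Cayley graph with edges $(\gamma,\gamma s)$, $s\in\Sigma$.

For $x,y\in Y$, take the geodesic segment from $x$ to $y$ and replace each part inside a horoball by the horocyclic arc with the same endpoints. The \emph{shadow} $\sigma(x,y)$ is the set of $\gamma\in\pi$ such that $\gamma\overline D$ meets the resulting path. It is finite and connected.

\begin{defn}
A normal subgroup $N$ of $\pi$ has \emph{finite ramification} if it contains a nontrivial power of every parabolic element.
\end{defn}

\begin{lem}\label{lem:shadow}
If $N$ has finite ramification, there is a constant $c_0$ such that every step $(x,y)$ has one of the following properties.
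\begin{enumerate}
\item The set $\sigma(x,y)o$ lies in $B(x,c_0)$.
\item The point $x$ lies within distance $1$ of a horoball, and for a generator $t$ of its stabiliser in $N$ and some $m\geq0$ we have
$$
d(t^mx,y)\leq c_0,\qquad \sigma(x,y)o\subset\bigcup_{j=0}^mB(t^jx,c_0).
$$
\end{enumerate}
\end{lem}
\begin{proof}
Steps of length at most $1$ satisfy (1). For any other step, normalise the horoball to be $\{\Imag z>1\}$. The path from $x$ to $y$ lies in the strip $e^{-1}\leq\Imag z\leq1$ and has monotone real part. The element $t$ is a horizontal translation. Its length is bounded, as $N$ is normal and there are finitely many orbits of horoballs. This gives (2).
\end{proof}

\begin{defn}\label{defn:super}
Let $\Lambda\geq2$. We denote by $\cS(\Lambda)$ the set of \emph{supersolutions}, that is, of Borel functions $w\colon Y\to[1,\infty)$ such that
\begin{enumerate}
\item $w(y)\leq\Lambda w(x)$ whenever $d(x,y)\leq1$,
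\item $\int r(x,y)w(y)\,dy\leq w(x)-1$ whenever $w(x)>\Lambda$.
\end{enumerate}
A step $(x,y)$ is \emph{open} for $(w,\Lambda)$ if $w>\Lambda$ on $\sigma(x,y)o$. The set $\cW(\Lambda)$ of \emph{weak supersolutions} is defined in the same way, with the integral in (2) restricted to open steps.
\end{defn}

Thus $\cS(\Lambda)\subset\cW(\Lambda)$. The letter $\cC$ will stand for either $\cS$ or $\cW$. Since $Y$ is connected and cocompact, condition (1) yields for every $c$ an exponent $k(c)$ such that
\begin{equation}\label{eq:harnack}
w(y)\leq\Lambda^{k(c)}w(x)\qquad\text{for } w\in\cW(\Lambda),\ d(x,y)\leq c.
\end{equation}

\begin{lem}\label{lem:closure}
The set $\cC(\Lambda)$ is closed under the translations $w\mapsto w(\gamma\,\cdot)$, under infima of nonempty countable families, and under lower limits of sequences that are bounded at $o$.
\end{lem}
\begin{proof}
Only condition (2) needs checking. If $w=\inf w_i$ and $w(x)>\Lambda$, then $w_i(x)>\Lambda$ for every $i$, and a step open for $w$ is open for $w_i$. The integral for $w$ is therefore at most $w_i(x)-1$ for every $i$. A lower limit is an increasing limit of infima, and it is finite by \eqref{eq:harnack}. If $w_i$ increases to $w$, a step open for $w$ is open for almost all $w_i$, because shadows are finite. Now use monotone convergence.
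\end{proof}

\begin{lem}\label{lem:exit}
Let $w\in\cC(\Lambda)$ and $w(x)>\Lambda$. Let $p_k(x)$ be the probability that the walk started at $x$ stays in $\{w>\Lambda\}$ during its first $k$ steps and, if $\cC=\cW$, that these steps are open. Then $w(x)\geq\sum_{k\geq0}p_k(x)$.
\end{lem}
\begin{proof}
Let $\mathsf T$ be the transition operator restricted to the permitted steps. On $\{w>\Lambda\}$ we have $w\geq1+\mathsf Tw$. Iterate this inequality and use $\mathsf T^k1=p_k$.
\end{proof}

\begin{defn}
A subgroup $N$ of $\pi$ is \emph{$\cC$-bounded} if, for every $\Lambda$, the values at $o$ of the $N$-invariant elements of $\cC(\Lambda)$ are bounded.
\end{defn}

The group $\pi$ itself is $\cW$-bounded. Indeed, if a $\pi$-invariant $w\in\cW(\Lambda)$ is large enough at $o$, then $w>\Lambda$ everywhere by \eqref{eq:harnack}. Then $p_k=1$ for all $k$, contrary to Lemma~\ref{lem:exit}.

\section{Invariance under Finitely Many Deck Transformations}\label{sec:finite}

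In this section we prove the first half of the induction step. It is the only place where amenability is used.

\begin{prop}\label{prop:seed}
Let $N_0\subset N$ be normal subgroups of $\pi$ with $\pi/N$ amenable and $N/N_0$ abelian. If $\cC=\cW$, assume that $N$ has finite ramification. Suppose that the $N_0$-invariant elements of $\cC(\Lambda)$ are unbounded at $o$. Then, for every finite set $E\subset N$, the elements of $\cC(\Lambda)$ invariant under $N_0$ and $E$ are unbounded at $o$.
\end{prop}
\begin{proof}
We may assume $E=E^{-1}$. Given $M_1$, we look for such an element with value at least $M_1$ at $o$. Put $M=\Lambda$ if $\cC=\cS$, and $M=\Lambda^{2k(c_0)+1}$ if $\cC=\cW$, with $c_0$ as in Lemma~\ref{lem:shadow}. Let $c$ bound $d(x,o)$ and $d(x,\varepsilon x)$ for $x\in D$ and $\varepsilon\in E$. Put $\lambda=\Lambda^{k(c)}$ and fix an integer $n$ with
\begin{equation}\label{eq:n}
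\sqrt{n/2}>\lambda\max(M,M_1).
\end{equation}

\emph{Step 1: a F{\o}lner set.}
Choose a finite set $E_1\subset\pi$ such that the walk started uniformly in $D$ stays in $E_1D$ for $n$ steps with probability at least $3/4$. By amenability there is a nonempty finite set $F\subset\pi$, mapping injectively to $\pi/N$, such that $\gamma E_1\subset NF$ for at least three quarters of the $\gamma\in F$. Put $Z=FD$. Choose a subgroup $N_0\subset H\subset N$, with $H/N_0$ finitely generated, so large that
\begin{itemize}
\item $\gamma E_1\subset HF$ for the elements $\gamma$ just mentioned;
\item $\gamma E\gamma^{-1}\subset H$ for all $\gamma\in F$;
\item if $\cC=\cW$, the group $H$ contains the stabiliser in $N$ of every horoball within distance $1$ of $Z$, hence of every horoball within distance $1$ of $HZ$.
\end{itemize}
The set $Z$ is a fundamental domain for $H$ in $HZ$. The walk started uniformly in $Z$ stays in $HZ$ for $n$ steps with probability at least $9/16>1/2$. By \eqref{eq:harnack} we can fix $M_2\geq M_1$ such that every element of $\cC(\Lambda)$ with value at least $M_2$ at $o$ exceeds $M$ on $Z$.

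\emph{Step 2: a monotone supersolution.}
Take $N_0$-invariant $w_j\in\cC(\Lambda)$ with $w_j(o)\to\infty$. If some $w_j$ is at least $M_2$ on $Ho$, then $\inf_{a\in H}w_j(a\,\cdot)$ is the required function. Assume that this never happens.

Let $\iota\colon H/N_0\to\RR^e$ be a homomorphism with finite kernel onto a full lattice. Among the $a\in H$ with $w_j(ao)<M_2$, choose $a_j$ with $|\iota(a_j)|$ minimal. By \eqref{eq:harnack}, $|\iota(a_j)|\to\infty$. Passing to a subsequence, we may assume that $-\iota(a_j)/|\iota(a_j)|$ tends to a unit vector $\xi$. Put $\ell(a)=\langle\iota(a),\xi\rangle$. If $\ell(a)>0$, then for large $j$ we have $|\iota(a_ja)|<|\iota(a_j)|$ and hence $w_j(a_jao)\geq M_2$. By Lemma~\ref{lem:closure},
$$
w(x)=\inf_{a\in H,\ \ell(a)\geq0}\ \liminf_{j\to\infty}w_j(a_jax)
$$
belongs to $\cC(\Lambda)$. For $a,b\in H$ it satisfies
\begin{equation}\label{eq:monotone}
w(ax)\geq w(bx)\ \text{ if }\ell(a)\geq\ell(b),\qquad w(ao)\geq M_2\ \text{ if }\ell(a)>0.
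\end{equation}
In particular, $w$ is $N_0$-invariant.

Put $\Omega=\{x\in HZ: w(x)>M\}$. If $\cC=\cW$, every step $(x,y)$ with $x,y\in\Omega$ is open for $(w,\Lambda)$. In case (1) of Lemma~\ref{lem:shadow} this follows from \eqref{eq:harnack}. In case (2) we have $t\in H$, so that $w(t^jx)$ is monotone in $j$ by \eqref{eq:monotone}. On $\sigma(x,y)o$ we therefore have
$$
w\geq\Lambda^{-k(c_0)}\min\bigl(w(x),w(t^mx)\bigr)\geq\Lambda^{-2k(c_0)}\min\bigl(w(x),w(y)\bigr)>\Lambda.
$$

\emph{Step 3: splitting paths at their minimum.}
For $x\in HZ$ put
$$
I(x)=\{a\in H: ax\in\Omega\}.
$$
By \eqref{eq:monotone} and the choice of $M_2$, these sets are nonempty and totally ordered by inclusion. Moreover, $I(bx)=I(x)b^{-1}$ for $b\in H$. Let $t_i(x)$ be the probability that the first $i$ positions $x_1,\dots,x_i$ of the walk started at $x$ lie in $HZ$ and satisfy $I(x_j)\supset I(x)$.

For $k\leq n$, give $(HZ)^{k+1}$ the measure with density $r(x_0,x_1)\cdots r(x_{k-1},x_k)$. The diagonal action of $H$ preserves this measure, and each of the sets $\{x_i\in Z\}$ is a fundamental domain. Taking $i=0$, we see that the quotient has measure at least $|Z|/2$, where $|Z|$ is the area of $Z$.

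Every path lies in one of the $H$-invariant sets
$$
\{I(x_i)\subset I(x_j)\text{ for all }j\},\qquad 0\leq i\leq k.
$$
We measure the quotient of the $i$-th set in the fundamental domain $\{x_i\in Z\}$, reading the path forwards and backwards from $x_i$. As $r$ is symmetric, this gives
$$
\frac{|Z|}2\leq\sum_{i=0}^k\int_Zt_i(x)\,t_{k-i}(x)\,dx.
$$
Summing over $k\leq n$, we find $(n+1)|Z|/2\leq\int_Z\bigl(\sum_{i\leq n}t_i(x)\bigr)^2dx$. Hence there is a point $x\in Z$ with $\sum_it_i(x)\geq\sqrt{n/2}$.

For $a\in I(x)$, translation by $a$ carries the paths counted by $t_i(x)$ into $\Omega$. Lemma~\ref{lem:exit} now shows that
\begin{equation}\label{eq:jump}
w(ax)\geq\sqrt{n/2}\qquad\text{for all }a\in I(x).
\end{equation}

\emph{Step 4: the invariant function.}
Let $x\in\gamma D$ with $\gamma\in F$, and let $b\in\gamma E\gamma^{-1}\subset H$. For $a\in I(x)$ we have $d(abx,ax)\leq c$. Thus $w(abx)>M$ by \eqref{eq:n} and \eqref{eq:jump}. Since $E=E^{-1}$, it follows that $I(x)b=I(x)$. The function $\inf_{a\in I(x)}w(a\gamma\,\cdot)\in\cC(\Lambda)$ is therefore invariant under $E$, as well as under $N_0$. Its value at $o$ is at least $\lambda^{-1}\sqrt{n/2}>M_1$.
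\end{proof}

\section{Abelian Layers of Infinite Rank}\label{sec:infinite}

Proposition~\ref{prop:seed} completes the induction step when $N/N_0$ is finitely generated. In general we combine it with the following result.

\begin{prop}\label{prop:growth}
Let $N_0\subset N$ be normal subgroups of $\pi$ such that $N/N_0$ is abelian and $N$ is $\cW$-bounded. For every $\Lambda$ there is a finite set $E\subset N$ such that the elements of $\cW(\Lambda)$ invariant under $N_0$ and $E$ are bounded at $o$.
\end{prop}

We begin by fixing constants. For each $\Lambda'$, let $M(\Lambda')$ bound the values at $o$ of the $N$-invariant elements of $\cW(\Lambda')$. We abbreviate $w(\gamma o)$ to $w(\gamma)$. Choose $\lambda\geq\Lambda$ such that, for $w\in\cW(\Lambda)$, the number $w(\gamma)$ differs by a factor of at most $\lambda$ from $w(\gamma s)$ for $s\in\Sigma$, and from $w(x)$ for $x\in\gamma D$. Fix
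$$
M_0>\max\bigl(M(\Lambda),\lambda\Lambda\bigr).
$$
Let $N[\rho]$ be the set of elements of $N$ of word length at most $\rho$.

\begin{lem}\label{lem:gap}
There is an integer $\rho$ with the following property. If $\gamma\in\pi$ and $w\in\cW(\Lambda)$ is invariant under $\gamma N[\rho]\gamma^{-1}$, then $w(\gamma)\notin[M_0,\lambda M_0]$.
\end{lem}
\begin{proof}
By translation we may take $\gamma=1$. If there were a counterexample $w_\rho$ for every $\rho$, then $\liminf w_\rho$ would be an $N$-invariant element of $\cW(\Lambda)$ with value at least $M_0>M(\Lambda)$ at $o$.
\end{proof}

Fix such a $\rho$. Choose $m$ such that $\gamma^{-1}\delta$ has word length at most $m$ whenever $d(\gamma D,\delta D)\leq1$. Put
$$
T=\lambda^{\rho+2}M_0,\qquad\Lambda'=\lambda^{m+1}T.
$$

\begin{defn}
A \emph{patch} for $w\in\cW(\Lambda)$ consists of a subgroup $N_0\subset H\subset N$ and a subset $V\subset\pi$ containing $1$ such that
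\begin{enumerate}
\item[(a)] $HV=V$, and $aV\cap V=\emptyset$ for $a\in N\setminus H$;
\item[(b)] $\gamma N[\rho]\gamma^{-1}\subset H$ for all $\gamma\in V$;
\item[(c)] $H\backslash V$ is connected in the quotient of the Cayley graph by $H$;
\item[(d)] $w\geq M_0$ on $V$.
\end{enumerate}
\end{defn}

The union of a chain of patches is a patch, so every patch is contained in a maximal one. Note also that $H$ is normal in $N$, because $N/N_0$ is abelian.

Let $(H,V)$ be a maximal patch. For $a\in N$, consider the $H$-invariant weak supersolution
$$
w_a=\inf_{h\in H}w(ah\,\cdot).
$$
By normality, $w_{ab}(x)=w_a(bx)$ for $b\in N$. Call $a$ \emph{good} if $w_a\geq M_0$ on $V$. Then $1$ is good, and the good elements are stable under right multiplication by $H$.

If $w_a(\delta)\geq M_0$ for some $\delta\in V$, then $w_a(\delta)>\lambda M_0$ by (b) and Lemma~\ref{lem:gap}. Hence $w_a\geq M_0$ at all neighbours of $\delta$. In view of (c), this proves
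\begin{equation}\label{eq:spread}
w_a(\delta)\geq M_0\text{ for one }\delta\in V\quad\Longrightarrow\quad w_a>\lambda M_0\text{ on }V.
\end{equation}
Let $u$ be the infimum of the $w_a$ with $a$ good. It is an $H$-invariant element of $\cW(\Lambda)$, and $u\geq\lambda M_0$ on $V$.

\begin{lem}\label{lem:interior}
If $\gamma\in V$ and $u(\gamma)\geq T$, then $\gamma\Sigma\subset V$.
\end{lem}
\begin{proof}
Let $s\in\Sigma$. Suppose first that $\gamma s=b\delta$ with $b\in N$ and $\delta\in V$. For every good $a$, \eqref{eq:spread} gives
$$
w_{ab}(\delta)=w_a(\gamma s)\geq M_0,\qquad w_{ab^{-1}}(\gamma)=w_a(\delta s^{-1})\geq M_0.
$$
By \eqref{eq:spread} again, $ab$ and $ab^{-1}$ are good. Thus every element of $H'=\langle H,b\rangle$ is good, and $(H',H'V)$ satisfies (d). It inherits (a), (b) and (c) from $(H,V)$. By maximality $b\in H$, and so $\gamma s\in V$.

Now suppose that $\gamma s\notin NV$. For good $a$ and $b=\gamma s\nu(\gamma s)^{-1}$ with $\nu\in N[\rho]$, we have
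$$
w_{ab}(\gamma)=w_a(\gamma s\nu s^{-1})\geq\lambda^{-\rho-2}T=M_0,
$$
so that $ab$ is good. The set of these $b$ is closed under inversion. Hence every element $a$ of the group $H'$ generated by them and by $H$ is good. Moreover, $w(a\gamma s)\geq\lambda^{-1}w_a(\gamma)\geq M_0$. Therefore $(H',H'V\cup H'\gamma s)$ satisfies (d). It satisfies (a) because $\gamma s\notin NV$, (b) by the choice of $H'$, and (c) because $\gamma s$ is adjacent to $\gamma$. This contradicts maximality.
\end{proof}

\begin{lem}\label{lem:descent}
We have $u(o)\leq M(\Lambda')$.
\end{lem}
\begin{proof}
Define $v(ax)=u(x)$ for $a\in N$ and $x\in VD$, and put $v=1$ outside $NVD$. By (a) and the $H$-invariance of $u$, this is a well-defined $N$-invariant function with $v(o)=u(o)$. It suffices to show that $v\in\cW(\Lambda')$.

Since $v\geq1$, both conditions of Definition~\ref{defn:super} concern only points $x$ with $v(x)>\Lambda'$. After translating by $N$, we may assume that $x\in\gamma D$ with $\gamma\in V$. Then $u(\gamma)>\lambda^mT$. Repeated use of Lemma~\ref{lem:interior} shows that $V$ contains the ball of radius $m$ around $\gamma$. So $v=u$ on $B(x,1)\cap Y$, and $v(x)\leq\Lambda v(y)$ for $y$ in this set. This is the first condition.

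Let $(x,y)$ be open for $(v,\Lambda')$. If $\delta\in\sigma(x,y)\cap V$, then $u(\delta)=v(\delta)>T$, so all neighbours of $\delta$ lie in $V$. As $\sigma(x,y)$ is connected and contains $\gamma$, it is contained in $V$. Hence the step is open for $(u,\Lambda)$ and $v(y)=u(y)$. The second condition for $v$ now follows from that for $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Fix an integer $n>2M(\Lambda')$. Choose a ball $\mathfrak B\subset\pi$ around $1$ such that, with probability at least $1/2$, the shadows of the first $n$ steps of the walk started at $o$ lie in $\mathfrak B$. Put
$$
E=(N\cap\mathfrak B\mathfrak B^{-1})\cup\bigcup_{\gamma\in\mathfrak B}\gamma N[\rho]\gamma^{-1},\qquad H_0=\langle N_0,E\rangle.
$$
Let $w\in\cW(\Lambda)$ be $H_0$-invariant, and suppose that $w\geq M_0$ on $\mathfrak B$. Then $(H_0,H_0\mathfrak B)$ is a patch. Enlarge it to a maximal patch and form $u$ as above. We have $u\geq M_0>\lambda\Lambda$ on $\mathfrak B$, hence $u>\Lambda$ on $\mathfrak BD$. Lemma~\ref{lem:exit} gives $u(o)\geq n/2>M(\Lambda')$, contrary to Lemma~\ref{lem:descent}.

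Thus $w(\gamma)<M_0$ for some $\gamma\in\mathfrak B$, and \eqref{eq:harnack} bounds $w(o)$.
\end{proof}

\begin{defn}\label{defn:admissible}
A normal subgroup $N_0$ of $\pi$ is \emph{admissible} if $\pi/N_0$ is solvable and there is a normal subgroup $N_1\supset N_0$ of $\pi$ with finite ramification such that the second derived subgroup of $N_1/N_0$ is polycyclic.
\end{defn}

\begin{thm}\label{thm:bounded}
For every choice of the core, every admissible subgroup is $\cS$-bounded.
\end{thm}
\begin{proof}
Let $N'\subset N$ be normal in $\pi$, with $\pi/N$ solvable and $N/N'$ abelian. Solvable groups are amenable, and $\cS(\Lambda)\subset\cW(\Lambda)$. Propositions~\ref{prop:seed} and~\ref{prop:growth} therefore give the following implications.
\begin{enumerate}
\item If $N$ is $\cW$-bounded and has finite ramification, then $N'$ is $\cW$-bounded.
\item If $N$ is $\cW$-bounded, then $N'$ is $\cS$-bounded.
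\item If $N$ is $\cS$-bounded and $N/N'$ is finitely generated, then $N'$ is $\cS$-bounded.
\end{enumerate}
Let $N_0\subset N_1$ be as in Definition~\ref{defn:admissible}. Start from the $\cW$-bounded group $\pi$ and apply (1) along the derived series of $\pi/N_1$. This shows that $N_1$ is $\cW$-bounded. By (1) once more, so is $N_2=[N_1,N_1]N_0$. By (2), the group $N_3=[N_2,N_2]N_0$ is $\cS$-bounded. Finally, apply (3) along the derived series of the polycyclic group $N_3/N_0$.
\end{proof}

\section{The Proximity of Two Sections}\label{sec:sections}

Let $\cX\to U$ be a non-isotrivial smooth projective family of connected curves of genus at least two, and let $\cX_\HH\to\HH$ be its pullback. The group $\pi$ acts on the holomorphic sections of $\cX_\HH$. Each of them lifts to the universal covering $\widetilde\cX$ of $\cX_\HH$, whose fibres over $\HH$ are hyperbolic discs. For distinct holomorphic sections $p,q$ of $\widetilde\cX\to\HH$ put
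$$
v_{p,q}(x)=-\log\dist_x\bigl(p(x),q(x)\bigr),\qquad u_{p,q}=\Av v_{p,q},
$$
where $\dist_x$ is the hyperbolic distance in the fibre over $x$.

Green's formula on discs gives $\Av f-f=\Gr\Delta f$, where $\Gr$ is convolution with a nonzero, nonnegative, integrable radial kernel supported in the unit disc. The following lemma is proved in the appendix.

\begin{lemA}
The functions $v_{p,q}$ are locally integrable. There are constants $0<\alpha<1\leq C_1$ and a nonzero smooth function $\kappa\geq0$ of compact support on $U$ such that, whenever $u=u_{p,q}$ satisfies $u(x)\geq C_1$,
\begin{enumerate}
\item $v_{p,q}\geq\alpha u(x)-C_1$ on $B(x,2)$,
\item $\Av u(x)\leq u(x)-\Av\Gr\kappa(x)+C_1e^{-\alpha u(x)}$.
\end{enumerate}
Moreover, every infinite set of holomorphic sections of $\cX_\HH$ contains pairs $P\neq Q$ with lifts $p,q$ for which $u_{p,q}(o)$ is arbitrarily large.
\end{lemA}

\begin{prop}\label{prop:sections}
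There are a core $Y$, a constant $\Lambda$, and functions $w_{P,Q}\in\cS(\Lambda)$, indexed by the pairs of distinct holomorphic sections of $\cX_\HH$, with the following properties.
\begin{enumerate}
\item The function $w_{P,Q}$ is invariant under every $\gamma\in\pi$ that fixes $P$ and $Q$.
\item If $P\neq Q$ range over an infinite set of sections, then $w_{P,Q}(o)$ is unbounded.
\end{enumerate}
\end{prop}
\begin{proof}
All constants below are independent of $P$ and $Q$.

\emph{Step 1: removing the choice of lifts.}
Let $\varrho(x)=d(x,\pi o)$, and let $\sys(x)$ be the length of the shortest closed geodesic in the fibre of $\cX_\HH$ over $x$. The classifying map from $\HH$ to Teichm\"uller space is Lipschitz for the Teichm\"uller metric \cite{Roy}. A quasiconformal map changes geodesic lengths by a factor at most its dilatation \cite[Lemma~3.1]{Wol79}. Hence $\log\sys$ is Lipschitz, and it is $\pi$-invariant. For large $\beta$, the function $b=\beta(1+\varrho)$ therefore satisfies
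$$
b\geq2C_1/\alpha,\qquad \alpha b(x)-C_1>\log\bigl(2/\sys(y)\bigr)\quad\text{for }y\in B(x,2).
$$
Fix a lift $p$ of $P$ and put
$$
w_0=\max\bigl(b,\ \sup\nolimits_qu_{p,q}\bigr),
$$
where $q$ runs through the lifts of $Q$. This function does not depend on $p$, and it has the invariance required in (1).

Suppose that $u_{p,q}(x)\geq b(x)$. By Lemma~A(1), the distance from $p$ to $q$ is less than $\sys/2$ over $B(x,2)$. Every other lift $q'$ is then at distance more than $\sys/2$ from $p$ there, so that $u_{p,q'}\leq b$ on $B(x,1)$. With $C_2=2/\alpha$ we obtain
$$
w_0=\max(b,u_{p,q})\quad\text{and}\quad u_{p,q}\geq u_{p,q}(x)/C_2\qquad\text{on }B(x,1).
$$
On $B(x,1)$ the function $b$ differs from $b(x)$ by a factor of at most $2$. It follows that $w_0$ is finite and that $w_0(y)\leq C_2w_0(x)$ whenever $d(x,y)\leq1$.

If $w_0(x)\geq2C_2b(x)$, then $w_0$ agrees with a single $u_{p,q}$ on $B(x,1)$, and Lemma~A(2) gives
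\begin{equation}\label{eq:close}
\Av w_0(x)\leq w_0(x)-\Av\Gr\kappa(x)+C_1e^{-\alpha w_0(x)}.
\end{equation}
Otherwise $\Av w_0(x)\leq2C_2^2b(x)$. In both cases, with $C_3=2C_2^2\beta$,
\begin{equation}\label{eq:always}
\Av w_0\leq w_0+C_3(1+\varrho).
\end{equation}

\emph{Step 2: a correction at the cusps.}
In each cusp, let $\eta=\Imag z$ in a standard coordinate, so that $\varrho=\log\eta+O(1)$. Put $C_4=C_3/\Gr1$. Since $\log\eta$ is integrable in the cusps, there is a smooth function $\psi>0$ on $U$ with $\int_U\psi=\int_U\kappa$ which equals $2C_4\log\eta$ for large $\eta$.

Choose a smooth function $\chi$ on $U$ equal to $C_4(\log^2\eta+2\log\eta)$ for large $\eta$. There $\Delta\chi=-\psi$. Since $\partial\chi/\partial\eta\to0$, we have $\int_U\Delta\chi=0$. Thus $\kappa-\psi-\Delta\chi$ has compact support and integral zero. It is therefore the Laplacian of a function that is smooth on the compactification of $U$. Adding this function and a constant to $\chi$, we obtain $\varphi_0\geq0$ with $\Delta\varphi_0=\kappa-\psi$.

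The $\pi$-invariant function $\varphi=\Av\varphi_0\geq0$ satisfies
$$
\Av\varphi-\varphi=\Av\Gr\kappa-\Av\Gr\psi.
$$
Far out in the cusps, $\Av\Gr\kappa=0$ and $\Av\Gr\psi\geq C_3(1+\varrho)$. Choose the horoballs defining $Y$ inside this region, and put $w_1=w_0+\varphi$. By \eqref{eq:always}, $\Av w_1\leq w_1$ outside $Y$. Optional stopping for nonnegative supermartingales gives
$$
\int r(x,y)w_1(y)\,dy\leq\Av w_1(x)\qquad\text{for }x\in Y.
$$

On $Y$ the functions $b$ and $\varphi$ are bounded, and $\Av\Gr\psi\geq2\epsilon$ for some $0<\epsilon\leq1$. By \eqref{eq:close} there is a constant $C_5$ such that $\Av w_1(x)\leq w_1(x)-\epsilon$ for all $x\in Y$ with $w_1(x)\geq C_5$. Hence $w_{P,Q}=\epsilon^{-1}w_1|_Y$ lies in $\cS(\Lambda)$ for a fixed $\Lambda$. Property (2) follows from the last assertion of Lemma~A.
\end{proof}

\section{The Mordell Conjecture}\label{sec:mordell}

\begin{thm}\label{thm:main}
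Let $\cX\to U$ be a non-isotrivial smooth projective family of connected curves of genus at least two, and let $N_0\subset\pi$ be admissible. Then the pullback of $\cX$ to $N_0\backslash\HH$ has only finitely many holomorphic sections. Each of them descends to a finite covering of $U$.
\end{thm}
\begin{proof}
These sections are the sections of $\cX_\HH$ fixed by $N_0$. If there were infinitely many, Proposition~\ref{prop:sections} would show that $N_0$ is not $\cS$-bounded, contrary to Theorem~\ref{thm:bounded}. The group $\pi$ permutes the resulting finite set, so all stabilisers have finite index.
\end{proof}

\begin{cor}\label{cor:fields}
Let $K$ and $X$ be as in Theorem~\ref{thm:intro}, and let $L/K$ be a solvable Galois extension unramified outside a finite set. Assume that $\Gal(L/K)$ is nilpotent, or that $\Gal(L/K')$ is metabelian for some Galois subextension $K'/K$ with finite ramification indices. Then $X(L)$ is finite.
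\end{cor}
\begin{proof}
Choose a smooth curve $U$ of negative Euler characteristic with function field $K$, so small that $L$ is unramified over $U$ and $X$ extends to a smooth projective family $\cX\to U$. Let $N_0$ be the kernel of $\pi\to\Gal(L/K)$.

In the first case $\pi/N_0$ is finitely generated and nilpotent, hence polycyclic, and we take $N_1=\pi$. In the second case we take for $N_1$ the kernel of $\pi\to\Gal(K'/K)$. It has finite ramification because parabolic elements map into inertia groups. In both cases $N_0$ is admissible.

By properness, a point of $X(L)$ extends to a section over a finite covering of $U$ dominated by $N_0\backslash\HH$. Distinct points give distinct sections, so Theorem~\ref{thm:main} applies.
\end{proof}

This proves Theorem~\ref{thm:intro}: take $K'=L$ for (1) and $K'=K$ for (2). The next corollary contains \cite[Theorem~B]{DT}.

\begin{cor}
Let $W$ be a normal integral quasi-projective variety over an algebraically closed field $k$ of characteristic zero. Let $X$ be a non-isotrivial smooth projective geometrically connected curve of genus at least two over $k(W)$, and let $L/k(W)$ be a Galois extension unramified over $W$. Then $X(L)$ is finite if the Galois group is metabelian or nilpotent, or if it is solvable and $W$ is projective.
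\end{cor}
\begin{proof}
Suppose that $P_1,P_2,\dots$ are distinct points. Choose a tower of connected finite \'etale Galois coverings $W_i\to W$ with $k(W_i)\subset L$ and $P_i\in X(k(W_i))$. These data descend to a countable algebraically closed field, so we may assume $k=\CC$.

Outside countably many proper subvarieties there is a point $z\in W(\CC)$ near which $X$ extends to a smooth family, and such that the $P_i$ are defined and pairwise distinct at all points of the tower above $z$. Choose a smooth connected curve $C\to W$ through $z$ along which the family is non-isotrivial, with $C$ projective if $W$ is. A compatible system of components of the $C\times_WW_i$ defines a Galois extension of $\CC(C)$ unramified over $C$. Its group is a subquotient of $\Gal(L/k(W))$. The $P_i$ specialise to distinct points over this extension, contrary to Theorem~\ref{thm:intro}.
\end{proof}

\begin{rem}\label{rem:constant}
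The following example, in the manner of \cite{BT}, shows why $X$ has to be non-isotrivial. Let $f\colon X\to E$ be a double covering of a complex elliptic curve, branched at $0$ and at a point $\tau$ of order two. Then $X$ has genus two. Put $K=\CC(X)$.

For even $n$, let $X_n\to X$ be the pullback of $[n]\colon E\to E$ along $f$. It is unramified and abelian. The second projection $X_n\to E$ has ramification index two above $0$ and $\tau$. By Abhyankar's lemma, it lifts to a map $P_n$ to $X$ on an unramified covering of $X_n$ of degree at most two. Since $[n]\circ f\circ P_n$ is the point of $E(K)$ given by $f$, which has infinite order, the $P_n$ are distinct. They are non-constant points of $X$ over the maximal unramified metabelian extension of $K$.
\end{rem}

\begin{rem}
The restriction on the ramification enters only in Step~2 of the proof of Proposition~\ref{prop:seed}, for $\cC=\cW$. If that proposition held for weak supersolutions without it, our argument would cover every solvable extension unramified outside a finite set. We do not know whether it does.
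\end{rem}

\section*{Appendix}

We prove Lemma~A, using two known results.

The first is Bers' uniformisation \cite{Ber}. Given $x\in\HH$ and any isomorphism of the fibre of $\widetilde\cX$ over $x$ with the unit disc, this isomorphism extends to an identification
$$
\widetilde\cX=\{(s,z): s\in\HH,\ z\in\cD_s\}.
$$
Here $\cD_s$ is the Jordan domain complementary to the closure of $f_s(\{|z|>1\})$, the functions $f_s(z)=z+O(1/z)$ are univalent and depend holomorphically on $s$, and $f_x(z)=z$. The classical bounds for such functions give $|f_s(z)|\leq2|z|$ and $\cD_s\subset\{|z|<2\}$.

The second concerns the hyperbolic metric $h(s,z)|dz|$ of $\cD_s$. The form $i\partial\bar\partial\log h$ descends to $\cX$. It is semipositive, and it is positive definite over every point of $U$ with nonzero Kodaira--Spencer class \cite{Wol86}; see also \cite{Sch}. Such points exist because the family is non-isotrivial. As the fibres are compact, there is a nonzero smooth function $\kappa\geq0$ of compact support on $U$ such that
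$$
\Delta\log h(s,p(s))\geq\kappa(s)
$$
for every holomorphic section $p$.

\begin{proof}[Proof of Lemma~A]
Use the coordinates attached to $x$, and let $p$ be a section with $|p(x)|\leq1/2$. For $1<|a|\leq2$, the holomorphic function $f_s(a)-p(s)$ has no zeros, is bounded by $6$, and has modulus at least $1/2$ at $s=x$. By Harnack's inequality, its modulus on $B(x,2)$ is at least an absolute constant $\delta>0$. Letting $|a|\to1$, we get
$$
\{|z-p(s)|<\delta\}\subset\cD_s\subset\{|z|<2\}\qquad\text{for }s\in B(x,2).
$$
The second inclusion gives $h\geq1$. By the first inclusion and Koebe's distortion theorem, $h$ and the gradient of $\log h$ in $z$ are bounded by absolute constants on $|z-p(s)|\leq\delta/2$. Consequently, for $s\in B(x,2)$,
\begin{equation}\tag{A.1}\label{eq:dist}
\begin{aligned}
\dist_s(p(s),z)&\geq|z-p(s)|,\\
\dist_s(p(s),z)&=h(s,p(s))\,|z-p(s)|\,\bigl(1+O(|z-p(s)|)\bigr),
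\end{aligned}
\end{equation}
where the second estimate holds with absolute constants for small $|z-p(s)|$. The first estimate and the continuity of the distance show that $v_{p,q}$ is locally integrable.

Now let $p\neq q$ and $u=u_{p,q}$, and choose the coordinates so that $p(x)=0$. The function $g=\log(4/|p-q|)$ is nonnegative and superharmonic on $\HH$, and $\Av g(x)\geq u(x)$ by \eqref{eq:dist}. Let $\alpha$ be the ratio of the areas of discs of radii $1$ and $3$. For $y\in B(x,2)$ we have $B(x,1)\subset B(y,3)$. The mean value inequality on $B(y,3)$ thus gives $g(y)\geq\alpha u(x)$, that is,
$$
|p-q|\leq4e^{-\alpha u(x)}\qquad\text{on }B(x,2).
$$
If $u(x)$ is large, \eqref{eq:dist} shows that on $B(x,2)$
$$
v_{p,q}=v_0+O(e^{-\alpha u(x)}),\qquad v_0(s)=-\log|p(s)-q(s)|-\log h(s,p(s)).
$$
Since $h(s,p(s))$ is bounded there, this proves (1). Furthermore, $\Delta v_0\leq-\kappa$ in the sense of distributions, so that $\Av v_0\leq v_0-\Gr\kappa$. Applying $\Av$ and evaluating at $x$ proves (2).

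Finally, take a sequence of distinct sections $P_i$. After passing to a subsequence, the points $P_i(o)$ converge in the compact fibre over $o$. Choose coordinates attached to $o$ and lifts $p_i$ with $p_i(o)\to0$. The $p_i$ are bounded by $2$, so by Montel's theorem we may assume that they converge uniformly on $B(o,1)$. Then \eqref{eq:dist} shows that $u_{p_i,p_{i+1}}(o)\to\infty$.
\end{proof}

\end{document}
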